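\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\msf}{\mathsf}
\newcommand{\mcal}{\mathcal}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bulk deformations of OP ensembles]{Bulk critical deformations of OP
ensembles through a linear integral equation}
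\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candido, Alves, Chouteau, Santos and Silva determined the scaling limit of an
orthogonal polynomial ensemble whose weight is deformed by a Fermi factor on
the microscopic scale around a bulk point. Their limiting kernel is built from
a solution of a nonlocal nonlinear equation. We give a short proof of their
theorem, in which the Riemann--Hilbert analysis of the deformed weight is
replaced by one linear integral equation, solved by a Neumann series. The only
asymptotic result we quote is the classical one for the undeformed
polynomials. The error improves from $\Boh(n^{-1+\varepsilon})$ to
$\Boh(n^{-1})$, and the deformation need not be analytic. The same argument
gives the asymptotics of the recurrence coefficients, where it corrects one
term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

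\section{Introduction}

A weight $\omega$ on the real line determines an orthogonal polynomial (OP)
ensemble, the system of $n$ random points with density proportional to
$\prod_{i<j}|x_i-x_j|^2\prod_j\omega(x_j)$. Let $P_j$ be the monic OPs of
$\omega$, and choose $h_j>0$ so that the $h_jP_j$ are orthonormal. The
correlation functions of the ensemble are determinants of the kernel
\[
\msf K_n(x,y)=\sqrt{\omega(x)\omega(y)}\,\sum_{j=0}^{n-1}h_j^2P_j(x)P_j(y),
\]
and the polynomials obey the recurrence
\[
xP_n(x)=P_{n+1}(x)+\beta_nP_n(x)+\gamma_n^2P_{n-1}(x),
\qquad \gamma_n=h_{n-1}/h_n .
\]

Candido, Alves, Chouteau, Santos and Silva \cite{CACSS} studied these objects
for the weights
\begin{equation}\label{eq:weight}
\omega(x)=\sigma_n(x)\ee^{-nV(x)},\qquad
\sigma_n(x)=\frac{1}{1+\ee^{-s-n^2Q(x)}},\qquad s\in\R,
\end{equation}
where $Q\ge0$ has a double zero at a bulk point. We indicate the parameter by
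writing $\msf K_n(x,y\mid s)$, $\gamma_n(s)$, and so on. The value $s=\infty$
stands for the weight $\ee^{-nV}$, whose ensemble is called the \emph{ground
process}. The factor $\sigma_n$ describes a conditional thinning of the ground
process \cite{CG}, and it varies on the scale of the spacing between particles.

The main theorem of \cite{CACSS} states that $\msf K_n$ has a scaling limit,
and expresses the limit through a solution of an integro-differential equation
of Claeys and Tarricone \cite{CT}. Its proof is a steepest descent analysis of
the Riemann--Hilbert problem (RHP) for the weight \eqref{eq:weight}. The
difficulty is that poles of $\sigma_n$ accumulate at the bulk point. This calls
for a new local parametrix, whose model RHP depends on $n$ and needs an
asymptotic analysis of its own.

These poles play no role if one keeps $\sigma_n$ on the real line. There
$0<1-\sigma_n\le(1+\ee^s)^{-1}<1$, and the ground kernel is an orthogonal
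projection. Their product is therefore a strict contraction, uniformly in $n$,
for every real $s$. Our proof rests on this observation.

\subsection{Statement of results}

\begin{assumption}[The potential]\label{as:V}
$V$ is a real polynomial of even degree with positive leading coefficient, and
it is one-cut regular with the origin in the bulk. That is, its equilibrium
measure has density $\phi_V(x)=\frac1\pi\sqrt{(b-x)(x-a)}\,q(x)$ on an interval
$[a,b]$ with $a<0<b$, where $q>0$ on $[a,b]$, and the Euler--Lagrange
inequality is strict outside $[a,b]$.
\end{assumption}

\begin{assumption}[The deformation]\label{as:Q}
$Q:\R\to\R$ is continuous, it is positive on $\R\setminus\{0\}$, and
$Q(x)=tx^2+\Boh(|x|^3)$ as $x\to0$, for some $t>0$.
\end{assumption}

These are the hypotheses of \cite{CACSS}, except that $Q$ is also required to
be analytic there. Set
\[
T=\frac{\pi\phi_V(0)}{\sqrt t},\qquad
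\lambda_\infty(\zeta)=\frac1{1+\ee^{-s-\zeta^2/T^2}},\qquad
w(u)=1-\lambda_\infty(Tu)=\frac1{1+\ee^{s+u^2}} .
\]
Note that $w$ does not depend on $T$. We will see that for any $s\in\R$ and
$T>0$ the linear equation
\begin{equation}\label{eq:Phi}
\Phi(u)=\ee^{\ii Tu}+\int_\R\frac{\sin T(u-v)}{\pi(u-v)}\,w(v)\Phi(v)\dd v,
\qquad u\in\R,
\end{equation}
has exactly one bounded solution $\Phi=\Phi(\cdot\mid s,T)$. With it we form
the kernel
\[
\msf K_\infty(\zeta,\xi)=
\frac{\sqrt{\lambda_\infty(\zeta)\lambda_\infty(\xi)}}{2\pi\ii(\zeta-\xi)}
\left[\Phi\Big(\frac\zeta T\Big)\Phi\Big(-\frac\xi T\Big)
-\Phi\Big(-\frac\zeta T\Big)\Phi\Big(\frac\xi T\Big)\right],
\]
extended to the diagonal by continuity.

\begin{theorem}[The limiting kernel]\label{thm:kernel}
Let Assumptions~\ref{as:V} and~\ref{as:Q} hold, and fix $s_0\in\R$.
\begin{enumerate}
\item[(i)] As $n\to\infty$, uniformly for $\zeta,\xi$ in compact subsets of
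$\R$ and for $s\ge s_0$,
\[
\frac1{n\pi\phi_V(0)}\,\msf K_n\Big(\frac\zeta{n\pi\phi_V(0)},
\frac\xi{n\pi\phi_V(0)}\;\Big|\;s\Big)=\msf K_\infty(\zeta,\xi)+\Boh(n^{-1}).
\]
\item[(ii)] For all $s\in\R$ and $T>0$ we have
$\Phi(\zeta)\sim\ee^{\ii T\zeta}$ as $\zeta\to\pm\infty$, and
\begin{equation}\label{eq:nonlocal}
\partial_T\Phi(\zeta)=\ii\zeta\,\Phi(\zeta)+\frac1{2\pi\ii}
\left(\int_\R\Phi(\xi)^2\lambda_\infty'(T\xi)\dd\xi\right)\Phi(-\zeta).
\end{equation}
\item[(iii)] For all $s,\zeta,\xi\in\R$,
\[
\left|\msf K_\infty(\zeta,\xi)-\frac{\sin(\zeta-\xi)}{\pi(\zeta-\xi)}\right|
\le\frac2\pi\,\ee^{-s}.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.3]{CACSS}, where the error in (i) is
$\Boh(n^{-1+\varepsilon})$ and (iii) is an $\Boh(\ee^{-s})$ estimate on
compacts. In that paper $\Phi$ is defined through an RHP.
Remark~\ref{rem:same} checks that it is the same function.

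For the recurrence coefficients, put $\kappa=\pi\int_0^b\phi_V(x)\dd x$ and
\begin{equation}\label{eq:Q}
\msf Q=\msf Q(s,T)=-\frac1{4\pi\ii}\int_\R\Phi(\xi)^2\lambda_\infty'(T\xi)\dd\xi .
\end{equation}

\begin{theorem}[The recurrence coefficients]\label{thm:rec}
Under the same assumptions, as $n\to\infty$ and uniformly for $s\ge s_0$,
\begin{align*}
\gamma_n(s)^2&=\gamma_n(\infty)^2+\frac{\msf Q}{n\sqrt t}\,\frac{b-a}2
\cos(2n\kappa)+\Boh(n^{-2}),\\
\beta_n(s)&=\beta_n(\infty)-\frac{2\msf Q}{n\sqrt t}\,
\frac{(a+b)\cos(2n\kappa)+2\sqrt{-ab}\,\sin(2n\kappa)}{b-a}+\Boh(n^{-2}).
\end{align*}
Moreover, $\msf Q=\Boh(\ee^{-s})$ as $s\to+\infty$.
\end{theorem}

\begin{remark}
Apart from the smaller error, this agrees with \cite[Theorem~1.4]{CACSS} except
in one term. In the arXiv version of June 2025, the expansion of $\beta_n(s)$
also contains
\[
\frac1{2\pi n\sqrt t}\,\frac{a+b}{\sqrt{-ab}}\int_\R\log(1+\ee^{-s-x^2})\dd x .
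\]
This term vanishes if $a+b=0$, and our proof shows that it should be omitted in
general. It appears to come from the coefficient $\mathbf G_2$ in Section~4.2
of that paper, where the summand containing $\msf h_1$ and $\mathbf M_1$ lacks
a right factor $\boldsymbol\sigma_3$. With that factor, the two contributions
of $\msf h_1$ to $\beta_n$ cancel.
\end{remark}

The proofs quote one asymptotic result, Theorem~\ref{thm:ground} below, which
is the classical bulk formula for the OPs of $\ee^{-nV}$ \cite{DKMVZ}. It was
obtained by Riemann--Hilbert methods, but it involves neither $\sigma_n$ nor
$\Phi$. Everything that concerns the deformation is proved here, including the
existence of $\Phi$ and equation \eqref{eq:nonlocal}. No result of
\cite{CACSS} or \cite{CT} is used.

Several ingredients are known. The resolvent formula for a deformed kernel
appears in work of Bufetov \cite{Bu} and of Claeys and Glesner \cite{CG}. The
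commutator calculations in Section~\ref{sec:sine} follow the method of Its,
Izergin, Korepin and Slavnov \cite{IIKS} and of Tracy and Widom \cite{TW}. The
linear equation \eqref{eq:ZS} is a form of Krein's system, see \cite{De}, and
\eqref{eq:nonlocal} is due to Claeys and Tarricone \cite{CT}, who derived it
from an RHP. The work closest to ours in spirit is that of Claeys and Silva
\cite{CS}. They also pass from universality of the ground process to
universality of the deformed one, but they use generating functionals and
obtain weak convergence of point processes. Convergence of the kernels has been
treated by steepest descent for the deformed weight, in the bulk \cite{CACSS},
at a soft edge \cite{GS} and at a hard edge \cite{MSZ}. Our contribution is to
show that in the bulk the resolvent formula suffices, both for the kernel with
a rate and for the recurrence coefficients.

\subsection{Structure of the paper}

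Section~\ref{sec:model} solves the integral equation for a general projection
and then specializes to the sine kernel, which gives parts (ii) and (iii) of
Theorem~\ref{thm:kernel}. Section~\ref{sec:ground} compares the ground kernel
with the sine kernel in weighted $L^2$ norms. Section~\ref{sec:conseq} deduces
part (i) and Theorem~\ref{thm:rec}. Appendix~\ref{app} matches our statement of
the classical asymptotics with the matrix notation of the references.

\subsection{About the notation}

Integrals without limits are over $\R$. We write $\|\cdot\|$ for the norm of
$L^2=L^2(\R)$ and for the operator norm, which is at most the Hilbert--Schmidt
norm. A kernel $K$ and its integral operator share a symbol, and
$K_v=K(\cdot,v)$. Functions act by multiplication, and $uf$ means
$u\mapsto uf(u)$. Implied constants may depend on $V$, $Q$, $s_0$ and on a
given compact set, but not on $n$ or on $s\ge s_0$. Throughout,
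\[
\rho=\frac1{1+\ee^s}\in(0,1),\qquad\text{so that}\qquad
\frac1{1-\rho}=1+\ee^{-s},\quad\frac\rho{1-\rho}=\ee^{-s}.
\]

\section{The model problem}\label{sec:model}

Our model problem is the equation $f-Kwf=g$ for a projection $K$. It describes
both the ensemble of size $n$ and its limit.

\subsection{Introduction of the model problem}

In this subsection only, $w$ denotes a general function.

\begin{definition}
A pair $(K,w)$ is \emph{admissible} if $K$ is the real symmetric kernel of an
orthogonal projection in $L^2$, with $\|K_v\|^2=K(v,v)$ for every $v$, and $w$
is continuous with $0<w\le\rho$.
\end{definition}

For such a pair, let $\mcal H$ be the space of functions $f:\R\to\C$ with
$\sqrt wf\in L^2$, and put
\[
\langle f,g\rangle=\int fg\,w,\qquad (Lf)(u)=f(u)-\langle K_u,f\rangle,
\qquad\mcal A=\sqrt w\,K\sqrt w .
\]
The pairing is bilinear, with no complex conjugation. Since $\|K\|\le1$, we
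have $\|\mcal A\|\le\rho$, and the Neumann series gives
\begin{equation}\label{eq:neumann}
\|(1-\mcal A)^{-1}\|\le(1-\rho)^{-1}.
\end{equation}
As $\mcal A$ has a real symmetric kernel, we obtain a symmetric bilinear form
on $\mcal H$,
\begin{equation}\label{eq:form}
[f,g]=\int\sqrt wf\cdot(1-\mcal A)^{-1}(\sqrt wg),\qquad
\big|[f,g]\big|\le\frac{\|\sqrt wf\|\,\|\sqrt wg\|}{1-\rho}.
\end{equation}

\begin{lemma}\label{lem:solve}
$L$ is a bijection of $\mcal H$, and for $f,g\in\mcal H$ and $u\in\R$,
\[
(L^{-1}g)(u)=g(u)+[K_u,g],\qquad\langle f,L^{-1}g\rangle=[f,g].
\]
\end{lemma}

\begin{proof}
We have $\sqrt w\,LF=(1-\mcal A)\sqrt wF$ for $F\in\mcal H$. Put
$\varphi=(1-\mcal A)^{-1}\sqrt wg$. If $LF=g$, then $\sqrt wF=\varphi$ in
$L^2$, and so $F(u)=g(u)+\int K_u\sqrt w\,\varphi$ for every $u$. Conversely,
this formula defines a function with
$\sqrt wF=\sqrt wg+\mcal A\varphi=\varphi$, and hence with $LF=g$. Both
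identities follow.
\end{proof}

The solution with right-hand side $K_v$ is the \emph{resolvent kernel}
\begin{equation}\label{eq:R}
R(u,v)=(L^{-1}K_v)(u)=K(u,v)+[K_u,K_v].
\end{equation}
The form $[\cdot,\cdot]$ is Lipschitz in the data, in the following sense.

\begin{lemma}\label{lem:stable}
Take a second admissible pair, and mark its objects with a subscript $n$.
Suppose that $\sqrt wf$, $\sqrt wg$, $\sqrt{w_n}f_n$, $\sqrt{w_n}g_n$ have
norms at most $M$, and that
\[
\|\mcal A_n-\mcal A\|\le\varepsilon,\qquad
\|\sqrt{w_n}f_n-\sqrt wf\|\le\varepsilon,\qquad
\|\sqrt{w_n}g_n-\sqrt wg\|\le\varepsilon .
\]
Then $\big|[f_n,g_n]_n-[f,g]\big|\le(2M+M^2)(1-\rho)^{-2}\varepsilon$.
\end{lemma}

\begin{proof}
Replace the three factors in \eqref{eq:form} one at a time. Use
\eqref{eq:neumann} and the identity
\[
(1-\mcal A_n)^{-1}-(1-\mcal A)^{-1}
=(1-\mcal A_n)^{-1}(\mcal A_n-\mcal A)(1-\mcal A)^{-1}.\qedhere
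\]
\end{proof}

\subsection{The model problem: the sine kernel}\label{sec:sine}

From now on $w(u)=(1+\ee^{s+u^2})^{-1}$, and $L$, $\mcal A$, $R$ and the two
brackets without a subscript refer to the pair $(S,w)$, where
\[
S(u,v)=\frac{\sin T(u-v)}{\pi(u-v)}=\frac1{2\pi}\int_{-T}^T\ee^{\ii k(u-v)}\dd k .
\]
This pair is admissible, since $S$ projects onto the frequencies in $[-T,T]$
and $\|S_v\|^2=T/\pi$. By \eqref{eq:form} and \eqref{eq:R}, the kernel $R$ is
continuous and
\begin{equation}\label{eq:RS}
|R(u,v)-S(u,v)|\le\frac\rho{1-\rho}\,\frac T\pi=\frac T\pi\,\ee^{-s}.
\end{equation}

Let $E(u)=\ee^{\ii Tu}$. Equation \eqref{eq:Phi} reads $L\Phi=E$, so it has the
unique solution $\Phi=L^{-1}E$ in $\mcal H$. The function $w\Phi$ is
integrable, and $S$ and $\partial_uS$ are bounded. Hence \eqref{eq:Phi} shows
that $\Phi$ and $\Phi'$ are bounded and continuous, and by dominated
convergence
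\begin{equation}\label{eq:infty}
\Phi(u)-E(u)\to0,\qquad u\to\pm\infty .
\end{equation}
The operator $L$ commutes with complex conjugation and with the reflection
$u\mapsto-u$. Therefore
\begin{equation}\label{eq:sym}
(L^{-1}\bar E)(u)=\bar\Phi(u)=\Phi(-u),\qquad[\bar E,\bar E]=[E,E].
\end{equation}

The sine kernel satisfies
\begin{equation}\label{eq:sineid}
\begin{aligned}
2\pi\ii(u-v)S(u,v)&=E(u)\bar E(v)-\bar E(u)E(v),\\
2\pi\,\partial_TS(u,v)&=E(u)\bar E(v)+\bar E(u)E(v).
\end{aligned}
\end{equation}
The first identity gives, for bounded $f\in\mcal H$,
\begin{equation}\label{eq:comm}
L(uf)=u\,Lf+\frac1{2\pi\ii}
\Big(\langle\bar E,f\rangle E-\langle E,f\rangle\bar E\Big).
\end{equation}

\begin{prop}\label{prop:sine}
For all $s\in\R$ and $T>0$,
\begin{align}
2\pi\ii(u-v)R(u,v)&=\Phi(u)\Phi(-v)-\Phi(-u)\Phi(v),\label{eq:integrable}\\
\partial_T\Phi(u)&=\ii u\,\Phi(u)+\tfrac1\pi[E,E]\,\Phi(-u),\label{eq:ZS}\\
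[E,E]&=-2\pi\msf Q .\label{eq:trace}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:solve}, $\langle E,R_v\rangle=[S_v,E]=\Phi(v)-E(v)$, and
likewise $\langle\bar E,R_v\rangle=\bar\Phi(v)-\bar E(v)$. Insert $f=R_v$ in
\eqref{eq:comm}. With $LR_v=S_v$ and \eqref{eq:sineid}, this gives
\[
2\pi\ii\,L\big((u-v)R_v\big)=\bar\Phi(v)E-\Phi(v)\bar E .
\]
Applying $L^{-1}$ and \eqref{eq:sym} proves \eqref{eq:integrable}.

The function $w$ is independent of $T$ and has Gaussian decay, while
$|\partial_T^2S|\le|u-v|/\pi$ and $|\partial_T^2E|=u^2$. So $\mcal A$ is
differentiable in $T$ in Hilbert--Schmidt norm, and $\sqrt wE$ and
$\sqrt wS_u$ are differentiable in $L^2$. Then
$\sqrt w\,\Phi=(1-\mcal A)^{-1}\sqrt wE$ is differentiable in $L^2$ too, and we
may differentiate \eqref{eq:Phi} for each $u$. This, and \eqref{eq:comm} with
$f=\Phi$, give
\begin{align*}
L(\partial_T\Phi)&=\ii uE+\tfrac1{2\pi}\big([\bar E,E]\,E+[E,E]\,\bar E\big),\\
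L(\ii u\Phi)&=\ii uE+\tfrac1{2\pi}\big([\bar E,E]\,E-[E,E]\,\bar E\big).
\end{align*}
Subtracting and applying $L^{-1}$ proves \eqref{eq:ZS}.

Finally, $S$ is a convolution, so differentiating \eqref{eq:Phi} in $u$ gives
$\Phi'=\ii TE+S\big((w\Phi)'\big)$. Multiply by $w\Phi$ and integrate. Since
$S$ is symmetric and $S(w\Phi)=\Phi-E$,
\[
\int w\Phi\Phi'=\ii T[E,E]+\int(\Phi-E)(w\Phi)'
=2\ii T[E,E]+\int w'\Phi^2+\int w\Phi\Phi',
\]
where we integrated $E\,(w\Phi)'$ by parts. Thus
$\int w'\Phi^2=-2\ii T[E,E]$. As $w'(u)=-T\lambda_\infty'(Tu)$, comparison with
\eqref{eq:Q} gives \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}, parts (ii) and (iii)]
Part (ii) follows from \eqref{eq:infty}, \eqref{eq:ZS} and \eqref{eq:trace}. By
\eqref{eq:integrable},
\begin{equation}\label{eq:Kinf}
T\,\msf K_\infty(Tu,Tv)=\sqrt{(1-w(u))(1-w(v))}\;R(u,v).
\end{equation}
The square root lies in $[1-\rho,1]$, and $|S|\le T/\pi$. By \eqref{eq:RS}, the
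right-hand side differs from $S(u,v)$ by at most
$(\ee^{-s}+\rho)T/\pi\le2\ee^{-s}T/\pi$. This is (iii).
\end{proof}

\section{Asymptotic analysis of the ground process}\label{sec:ground}

\subsection{Classical asymptotics and related quantities}

Let $p_j$ be the orthonormal polynomials for $\ee^{-nV}$, with positive leading
coefficients. Put $r=(b-a)/2$, and for $x\in(a,b)$ define
$\vartheta(x)\in(0,\pi)$ and $\chi(x)$ by
\[
x=\frac{a+b}2+r\cos\vartheta(x),\qquad\chi(x)=\pi\int_x^b\phi_V(y)\dd y .
\]
Both functions extend analytically to a disk around $0$. The next theorem is
the one-cut case of results of Deift, Kriecherbauer, McLaughlin, Venakides and
Zhou \cite{DKMVZ}. See also \cite[Theorem~1.1 and Section~3]{KT} and
Appendix~\ref{app}.

\begin{theorem}[\cite{DKMVZ}]\label{thm:ground}
Under Assumption~\ref{as:V}, $\gamma_n(\infty)=\frac r2+\Boh(n^{-1})$ and
$\beta_n(\infty)=\frac{a+b}2+\Boh(n^{-1})$. There is $\delta>0$ such that, for
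$k=0,1$ and any fixed $M>0$,
\begin{equation}\label{eq:PR}
p_{n-k}(x)\ee^{-nV(x)/2}=\sqrt{\frac2{\pi r\sin\vartheta(x)}}\,
\cos\Big(n\chi(x)+\big(\tfrac12-k\big)\vartheta(x)-\frac\pi4\Big)+\Boh(n^{-1})
\end{equation}
uniformly for complex $x$ with $|x|\le\delta$ and $|\im x|\le M/n$.
\end{theorem}

We work in the variable $u=Nx$, where $N=n\sqrt t$. Define
\[
\psi_j(u)=p_j(u/N)\,\ee^{-nV(u/N)/2},\qquad
w_n(u)=1-\sigma_n(u/N)=\frac1{1+\ee^{s+n^2Q(u/N)}} .
\]
Then $\int\psi_j\psi_k=N\delta_{jk}$. Let $\mcal V_m$ be the span of
$\psi_0,\dots,\psi_{m-1}$. By the Christoffel--Darboux formula, the orthogonal
projection onto $\mcal V_n$ has kernel
\begin{equation}\label{eq:CD}
S_n(u,v)=\frac1N\sum_{j=0}^{n-1}\psi_j(u)\psi_j(v)
=\gamma_n(\infty)\frac{\psi_n(u)\psi_{n-1}(v)-\psi_{n-1}(u)\psi_n(v)}{u-v}.
\end{equation}
Since $Q\ge0$, the pair $(S_n,w_n)$ is admissible. We denote its objects by
$L_n$, $\mcal A_n$, $R_n$ and $[\cdot,\cdot]_n$.

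Finally, let $\theta=\vartheta(0)$, so that
\begin{equation}\label{eq:theta}
r\cos\theta=-\frac{a+b}2,\qquad r\sin\theta=\sqrt{-ab},
\end{equation}
and for $k=0,1$ put
\[
c_k(u)=\sqrt{\frac2{\pi r\sin\theta}}\,\cos(\alpha_k-Tu),\qquad
\alpha_k=n\kappa+\big(\tfrac12-k\big)\theta-\frac\pi4 .
\]
These functions and their derivatives are bounded on $\R$, uniformly in $n$.

\subsection{Estimates near the origin}

Let $I_n=[-\sqrt n,\sqrt n]$.

\begin{lemma}\label{lem:near}
As $n\to\infty$, uniformly for $u,v\in I_n$ and $k=0,1$,
\begin{gather*}
\psi_{n-k}(u)=c_k(u)+\Boh\Big(\frac{1+u^2}n\Big),\qquad
S_n(u,v)=S(u,v)+\Boh\Big(\frac{1+u^2+v^2}n\Big),\\
\sqrt{w_n(u)}=\Boh(\ee^{-u^2/4}),\qquad
\sqrt{w_n(u)}=\sqrt{w(u)}+\Boh\Big(\frac{|u|^3\ee^{-u^2/4}}n\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $u$ be complex, at distance at most $1$ from $I_n$, and take $x=u/N$ in
\eqref{eq:PR}. By Taylor's formula the phase is
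$\alpha_k-Tu+\Boh((1+|u|^2)/n)$, so its imaginary part is bounded. The
amplitude differs from its value at $0$ by $\Boh(|u|/n)$. This proves the first
estimate, for such complex $u$. By Cauchy's inequality,
$\psi_{n-k}'=c_k'+\Boh((1+u^2)/n)$ on $I_n$.

With $\Delta f=(f(u)-f(v))/(u-v)$, formula \eqref{eq:CD} reads
\[
S_n(u,v)=\gamma_n(\infty)
\big(\psi_{n-1}(v)\,\Delta\psi_n-\psi_n(v)\,\Delta\psi_{n-1}\big).
\]
By the mean value theorem, replacing $\gamma_n(\infty),\psi_n,\psi_{n-1}$ by
$r/2,c_0,c_1$ costs $\Boh((1+u^2+v^2)/n)$. The result is $S(u,v)$, because
$\alpha_0-\alpha_1=\theta$ implies
\[
c_0(u)c_1(v)-c_1(u)c_0(v)=\frac2{\pi r}\sin T(u-v).
\]

On $I_n$ we have $n^2Q(u/N)=u^2+\Boh(|u|^3/n)$, which is at least $u^2/2$ for
large $n$. The function $y\mapsto(1+\ee^{s+y})^{-1/2}$ and its derivative are
at most $\ee^{-(s+y)/2}$ in absolute value. The last two estimates follow.
\end{proof}

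\subsection{Estimates away from the origin}

No asymptotics are needed outside $I_n$. Since $Q$ may tend to zero at
infinity, we use a standard restricted range argument there.

\begin{lemma}\label{lem:far}
There is $\eta>0$ such that, uniformly for $f\in\mcal V_{n+1}$,
\[
\int_{\R\setminus I_n}u^2w_n(u)|f(u)|^2\dd u=\Boh(\ee^{-\eta n})\,\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Write $f(Nx)=p(x)\ee^{-nV(x)/2}$ with $\deg p\le n$. For $|x|\ge1$, the $j$-th
orthonormal Legendre polynomial is bounded by $\sqrt{j+1/2}\,(2|x|)^j$.
Expanding $p$ in these polynomials and using Cauchy--Schwarz, we get
\[
|p(x)|^2\le(n+1)^2(2x)^{2n}\int_{-1}^1|p|^2
\le(n+1)^2(4x^2\ee^{V_*})^n\int|p|^2\ee^{-nV},\qquad|x|\ge1,
\]
where $V_*=\max_{[-1,1]}V$. Fix $\Lambda\ge2$ such that
$4x^2\ee^{V_*-V(x)}\le x^{-2}$ for $|x|\ge\Lambda$. As $w_n\le1$, the region
$|u|\ge\Lambda N$ contributes at most
\[
N^2(n+1)^2\,\|f\|^2\int_{|x|\ge2}x^{2-2n}\dd x=\Boh(2^{-n})\,\|f\|^2 .
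\]
By Assumption~\ref{as:Q}, there is $\eta'>0$ with $Q(x)\ge\eta'tx^2$ on
$[-\Lambda,\Lambda]$. So in the remaining region $\sqrt n<|u|<\Lambda N$ we
have $u^2w_n(u)\le\Lambda^2N^2\ee^{-s-\eta'n}$.
\end{proof}

\subsection{Convergence in norm}

\begin{prop}\label{prop:norm}
For $k=0,1$, and uniformly for $v$ in compact sets, the three norms
\[
\|\mcal A_n-\mcal A\|,\qquad
\|\sqrt{w_n}\,S_n(\cdot,v)-\sqrt w\,S_v\|,\qquad
\|\sqrt{w_n}\,\psi_{n-k}-\sqrt w\,c_k\|
\]
are $\Boh(n^{-1})$. In addition, $\|\sqrt{w_n}\,u\psi_n\|=\Boh(1)$.
\end{prop}

\begin{proof}
We bound the first norm by the $L^2(\R^2)$ norm of the kernel. By
Lemma~\ref{lem:near}, this kernel is $\Boh(n^{-1}\ee^{-(u^2+v^2)/8})$ on
$I_n\times I_n$. On $I_n$, the other two differences are
$\Boh(n^{-1}\ee^{-u^2/8})$, and $\sqrt{w_n}\,u\psi_n=\Boh(\ee^{-u^2/8})$.

On the complements, each term separately has exponentially small norm. For the
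terms containing $w$, this holds because $S$ and $c_k$ are bounded and
$w(u)\le\ee^{-s-u^2}$. For the others, apply Lemma~\ref{lem:far} to
$f=\psi_{n-k}$, with $\|f\|^2=N$, and to $f=S_n(\cdot,v)$, with
$\|f\|^2=S_n(v,v)$. The last quantity is bounded on compact sets by
Lemma~\ref{lem:near}, and its integral over $\R$ is $n$. In particular
\[
\int_\R\int_{\R\setminus I_n}w_n(u)S_n(u,v)^2w_n(v)\dd u\dd v
=\Boh(n\ee^{-\eta n}),
\]
and the region $v\notin I_n$ is symmetric.
\end{proof}

\section{Consequences of the asymptotic analysis}\label{sec:conseq}

Let $\wt\psi_j(u)=h_j(s)P_j(u/N)\,\ee^{-nV(u/N)/2}$, where the $P_j$ are the
OPs of the deformed weight \eqref{eq:weight}. The functions
$\wt\psi_0,\dots,\wt\psi_{m-1}$ also span $\mcal V_m$, and they are orthonormal
for the product
\[
(f,g)=\frac1N\int fg\,(1-w_n).
\]

\subsection{Asymptotics for the kernel: proof of Theorem~\ref{thm:kernel}}

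It remains to prove part (i). Put
$\wt S_n(u,v)=\frac1N\sum_{j<n}\wt\psi_j(u)\wt\psi_j(v)$. The kernel $S_n$
reproduces $\mcal V_n$ with respect to Lebesgue measure, and $\wt S_n$
reproduces $\mcal V_n$ with respect to the weight $1-w_n$. Using these two
facts in turn,
\[
\big(L_n\wt S_n(\cdot,v)\big)(u)
=\int S_n(u,y)\,(1-w_n(y))\,\wt S_n(y,v)\dd y=S_n(u,v).
\]
Hence $\wt S_n=R_n$, which means that
\begin{equation}\label{eq:Kn}
\frac1N\,\msf K_n\Big(\frac uN,\frac vN\;\Big|\;s\Big)
=\sqrt{(1-w_n(u))(1-w_n(v))}\;R_n(u,v).
\end{equation}
Let $u,v$ range over a compact set. Lemma~\ref{lem:near} gives
$S_n=S+\Boh(n^{-1})$ and $w_n=w+\Boh(n^{-1})$. Lemma~\ref{lem:stable} and
Proposition~\ref{prop:norm} give
\[
[S_n(\cdot,u),S_n(\cdot,v)]_n=[S_u,S_v]+\Boh(n^{-1}).
\]
So $R_n=R+\Boh(n^{-1})$ by \eqref{eq:R}, and the right-hand sides of
\eqref{eq:Kn} and \eqref{eq:Kinf} differ by $\Boh(n^{-1})$. Set $u=\zeta/T$ and
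$v=\xi/T$, divide by $T$, and note that $NT=n\pi\phi_V(0)$. This proves (i).
\qed

\subsection{Asymptotics for recurrence coefficients: proof of
Theorem~\ref{thm:rec}}

For $j,k\in\{0,1\}$ let
\[
m_{jk}=\frac1N[\psi_{n-j},\psi_{n-k}]_n,\qquad F_k=L_n^{-1}\psi_{n-k}.
\]
We first derive exact formulas. By Lemma~\ref{lem:solve} and the sum in
\eqref{eq:CD},
\begin{equation}\label{eq:F}
F_0\in\psi_n+m_{01}\psi_{n-1}+\mcal V_{n-1},\qquad
F_1\in(1+m_{11})\psi_{n-1}+\mcal V_{n-1}.
\end{equation}
Applying $S_n$ to $L_nF_k=\psi_{n-k}$ gives
$S_n\big((1-w_n)F_k\big)=S_n\psi_{n-k}$. Thus $(F_k,f)=0$ for all
$f\in\mcal V_{n-k}$, and $(F_1,\psi_{n-1})=1$. So $F_k$ is a multiple of
$\wt\psi_{n-k}$, and the leading coefficients show that
\[
F_0=\frac{h_n(\infty)}{h_n(s)}\,\wt\psi_n,\qquad
F_1=(1+m_{11})\frac{h_{n-1}(\infty)}{h_{n-1}(s)}\,\wt\psi_{n-1}.
\]
On the other hand, \eqref{eq:F} and Lemma~\ref{lem:solve} give
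$(F_0,F_0)=(\psi_n,F_0)=1-m_{00}$ and $(F_1,F_1)=1+m_{11}$. Since
$\gamma_n=h_{n-1}/h_n$, we conclude that
\begin{equation}\label{eq:gamma}
\gamma_n(s)^2=\gamma_n(\infty)^2\,(1-m_{00})(1+m_{11}).
\end{equation}

With $x=u/N$ we have $\beta_n(s)=(xF_0,F_0)/(F_0,F_0)$. By \eqref{eq:F}, the
recurrence for the $\psi_j$ and Lemma~\ref{lem:solve},
\begin{gather*}
xF_0\in x\psi_n+\gamma_n(\infty)m_{01}\psi_n+\mcal V_n,\\
(x\psi_n,F_0)=\beta_n(\infty)+\gamma_n(\infty)m_{01}-N^{-2}[u\psi_n,\psi_n]_n .
\end{gather*}
Therefore
\begin{equation}\label{eq:beta}
\beta_n(s)=\gamma_n(\infty)m_{01}+
\frac{\beta_n(\infty)+\gamma_n(\infty)m_{01}-N^{-2}[u\psi_n,\psi_n]_n}{1-m_{00}} .
\end{equation}

Now let $n\to\infty$. By Proposition~\ref{prop:norm}, \eqref{eq:form} and
Lemma~\ref{lem:stable}, we have $[u\psi_n,\psi_n]_n=\Boh(1)$ and
$Nm_{jk}=[c_j,c_k]+\Boh(n^{-1})$. Write
$2\cos(\alpha_k-Tu)=\ee^{-\ii\alpha_k}E+\ee^{\ii\alpha_k}\bar E$ and put
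$\msf D=-[\bar E,E]/(2\pi)$. Then \eqref{eq:sym} and \eqref{eq:trace} yield
\[
m_{jk}=-\frac2{Nr\sin\theta}\Big(\msf D\cos\big((j-k)\theta\big)
+\msf Q\sin\big(2n\kappa+(1-j-k)\theta\big)\Big)+\Boh(n^{-2}).
\]
Insert this in \eqref{eq:gamma} and \eqref{eq:beta}, and use
$\gamma_n(\infty)=r/2+\Boh(n^{-1})$ and
$\beta_n(\infty)=-r\cos\theta+\Boh(n^{-1})$. The terms with $\msf D$ cancel in
both formulas, and we find
\begin{align*}
\gamma_n(s)^2-\gamma_n(\infty)^2&=\frac{r^2}4(m_{11}-m_{00})+\Boh(n^{-2})
=\frac{r\msf Q}N\cos(2n\kappa)+\Boh(n^{-2}),\\
\beta_n(s)-\beta_n(\infty)&=r(m_{01}-m_{00}\cos\theta)+\Boh(n^{-2})
=\frac{2\msf Q}N\cos(2n\kappa+\theta)+\Boh(n^{-2}).
\end{align*}
By \eqref{eq:theta}, these are the stated expansions. Finally,
\eqref{eq:form} and \eqref{eq:trace} give
$2\pi|\msf Q|\le(1+\ee^{-s})\int w\le\sqrt\pi\,(1+\ee^{-s})\,\ee^{-s}$.
\qed

\begin{remark}\label{rem:same}
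The proofs are complete, and we only add a comparison of definitions. In
\cite{CACSS}, the function $\Phi$ is the entry $f$ in the first row $(f,g)$ of
the solution to an RHP from \cite{CT}. The conditions of that RHP imply that
$f$ is entire, that $g$ is analytic off $\R$ with continuous boundary values
satisfying $g_+-g_-=(1-w)f$, and that as $z\to\infty$
\[
f(z)=\ee^{\ii Tz}+\Boh\Big(\frac{\ee^{T|\im z|}}{|z|}\Big),\qquad
g(z)=\begin{cases}
\ee^{\ii Tz}\big(1+\Boh(z^{-1})\big),&\im z>0,\\
\ee^{-\ii Tz}\,\Boh(z^{-1}),&\im z<0.
\end{cases}
\]
By the Paley--Wiener theorems, the $L^2$ functions $f-E$, $g_+-E$ and $g_-$
have frequencies in $[-T,T]$, $[T,\infty)$ and $(-\infty,-T]$, respectively.
Applying $S$ to $(g_+-E)-g_-=(f-E)-wf$ gives $f-E=S(wf)$. This is
\eqref{eq:Phi}, so $f=\Phi$.
\end{remark}

\appendix

\section{The classical asymptotics in matrix form}\label{app}

The analysis of the weight $\ee^{-nV}$ in \cite{DKMVZ}, reviewed for one cut in
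\cite[Section~3]{KT}, is written in matrix notation. We record how
\eqref{eq:PR} is read off from it. Here $P_j$ and $h_j$ refer to $s=\infty$.
Let $\ell$ be the constant value of $V(x)-2\int\log|x-y|\,\phi_V(y)\dd y$ on
$[a,b]$, and let
\[
\mathbf M(x)=\frac12\begin{pmatrix}
\tau+\tau^{-1}&-\ii(\tau-\tau^{-1})\\
\ii(\tau-\tau^{-1})&\tau+\tau^{-1}\end{pmatrix},
\qquad\tau=\Big(\frac{x-b}{x-a}\Big)^{1/4}.
\]
The result is that, uniformly for $|x|\le\delta$ with $\im x\ge0$,
\[
\ee^{-nV(x)/2}\begin{pmatrix}\ee^{n\ell/2}P_n(x)\\
-2\pi\ii\,\ee^{-n\ell/2}h_{n-1}^2P_{n-1}(x)\end{pmatrix}
=\big(\mathbf I+\Boh(n^{-1})\big)\,\mathbf M(x)
\begin{pmatrix}\ee^{\ii n\chi(x)}\\ \ee^{-\ii n\chi(x)}\end{pmatrix},
\]
and that $h_n^2=\frac1{\pi r}\ee^{n\ell}(1+\Boh(n^{-1}))$ and
$h_{n-1}^2=\frac r{4\pi}\ee^{n\ell}(1+\Boh(n^{-1}))$. Since
$\tau=\ee^{\ii\pi/4}\sqrt{\tan(\vartheta/2)}$ there, we have
\[
\mathbf M=\frac1{\sqrt{2\sin\vartheta}}\begin{pmatrix}
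\ee^{\ii(\vartheta/2-\pi/4)}&\ee^{-\ii(\vartheta/2-\pi/4)}\\
-\ii\,\ee^{-\ii(\vartheta/2+\pi/4)}&-\ii\,\ee^{\ii(\vartheta/2+\pi/4)}
\end{pmatrix}.
\]
For $0\le\im x\le M/n$ the exponentials $\ee^{\pm\ii n\chi(x)}$ are bounded, so
the two rows give \eqref{eq:PR} for $k=0$ and $k=1$. Complex conjugation covers
$\im x<0$.

\end{document}
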